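\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\sph}{{\mathbb S^{d-1}}}
\newcommand{\HH}{\mathcal H}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Scattering phases at high energy]{A short proof of the Bulger--Pushnitski theorem on scattering phases at high energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bulger and Pushnitski proved that the high energy distribution of the scattering phases of a continuous short range potential is given by its X-ray transform. We give a short proof that uses neither pseudodifferential calculus nor Schatten norm estimates. Its main point is that a large sphere, seen from one of its points, tends to a hyperplane. The proof does not need the potential to be continuous.
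\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and $\jap x=(1+|x|^2)^{1/2}$. Let $V:\R^d\to\R$ be a Borel function with
\begin{equation}\label{decay}
|V(x)|\le C\jap x^{-\rho}\quad\text{for some }\rho>1.
\end{equation}
The scattering matrix $S(k^2)$ of the pair $-\Delta$, $-\Delta+V$ at energy $k^2$, $k>0$, is a unitary operator on $L^2(\sph)$, and $S(k^2)-I$ is compact. Write its eigenvalues, with multiplicity, as $e^{i\theta_n(k^2)}$ with $\theta_n(k^2)\in[-\pi,\pi)$. Put
\[
X(\w,\eta)=-\frac12\int_\R V(\eta+t\w)\,dt,\qquad \w\in\sph,\quad\eta\in\w^\perp .
\]
We write $\iint F$ for $\int_\sph\int_{\w^\perp}F(\w,\eta)\,d\eta\,d\w$, where both measures are Euclidean area.

\begin{theorem}\label{main}
Assume \eqref{decay}. For every continuous $\psi:\R\to\R$ that vanishes near $0$,
\[
\lim_{k\to\infty}\Bigl(\frac{2\pi}{k}\Bigr)^{d-1}\sum_n\psi\bigl(k\theta_n(k^2)\bigr)=\iint\psi(X).
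\]
\end{theorem}

\subsection*{Previous work}
For continuous $V$ and $\psi\in C_0^\infty(\R\setminus\{0\})$, this is the main theorem of Bulger and Pushnitski \cite[Theorem 1.1]{BP}. They build on an idea that Birman and Yafaev \cite{BY} used at fixed energy: the Born approximation to $S(k^2)$ is a pseudodifferential operator on the sphere, whose symbol is determined by $X$. Microlocal descriptions of the scattering matrix itself are given in \cite{Y03,BP2} at high energy and in \cite{N} at fixed energy. They require smooth potentials with decaying derivatives. The proof in \cite{BP} is the only one I know that covers all continuous $V$ satisfying \eqref{decay}.

That proof computes the moments of order $\ell>(d-1)/(\rho-1)$ of the rescaled phases and then applies the Weierstrass theorem. It has two main components.
\begin{itemize}
\item[(a)] For $V\in C_0^\infty$, the moments of the Born approximation are found from the composition calculus for semiclassical pseudodifferential operators on the sphere \cite[Proposition 2.3, Lemma 3.1]{BP}.
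\item[(b)] The moments are transferred to general $V$, then to $\im S(k^2)$, and then to the phases \cite[Lemmas 2.2, 3.2, 3.3]{BP}. Each transfer uses high energy estimates in Schatten norms, quoted from \cite[Section 8.1]{Y10}.
\end{itemize}

\subsection*{What is new}
We keep the Born approximation and the Weierstrass step, and remove both (a) and (b).

In place of (a) we use an exact trace identity, \eqref{trace} below, which involves the powers of a single operator $M_{k,\w}$. This operator converges strongly to an explicit operator of integration along lines. Strong convergence passes to powers, so no composition calculus is needed, and neither is smoothness of the potential.

In place of (b) we compare eigenvalues directly. One use of Weyl's inequality disposes of the Born remainder and the tail of $V$ together, and it requires only operator norms.

Since $V$ is never approximated by smooth functions, the continuity hypothesis of \cite{BP} disappears. For example, Theorem~\ref{main} includes square wells. We do not reprove the convergence of the moments of the phases, which is an intermediate result in \cite{BP}.

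The devices used here have precedents. Conjugating by a fast plane wave to produce line integrals is the idea behind the Enss--Weder method in inverse scattering \cite{EW}. Computing traces of powers from a translation invariant local limit is in the spirit of Kac, Murdock and Szeg\H{o} \cite{KMS}. Discarding a small perturbation by the min--max principle is standard in spectral asymptotics.

\section{The Born approximation}\label{born}

Fix $\sigma$ with $1<\sigma<\rho$. Let $\HH_\pm=L^2(\R^d,\jap x^{\pm\sigma}dx)$, with norms $\|\cdot\|_\pm$. These spaces are dual to each other under the $L^2$ pairing. Multiplication by a function $U$ maps $\HH_-$ to $\HH_+$ with norm at most
\[
[U]=\sup_x\jap x^\sigma|U(x)|.
\]
For $\w\in\sph$ let $L_\w f(x)=\int_\R f(x+t\w)\,dt$. This function is constant on lines parallel to $\w$. Put $c=\int_\R\jap t^{-\sigma}dt$. Since $\jap{\eta+t\w}\ge\jap t$ for $\eta\perp\w$, we have
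\begin{equation}\label{L}
|L_\w U|\le c\,[U],\qquad \|L_\w f\|_-\le c\,\|f\|_+,
\end{equation}
the second bound by the Cauchy--Schwarz inequality on each line. Finally, put
\[
\hat f(\xi)=\int_{\R^d}e^{-ix\cdot\xi}f(x)\,dx,\qquad
N_k=\Bigl(\frac k{2\pi}\Bigr)^{d-1},\qquad
\Gamma_kf(\w)=N_k^{1/2}\hat f(k\w).
\]

From scattering theory we quote only the stationary representation of $S(k^2)$. Under \eqref{decay}, the map $\Gamma_k$ extends to a bounded operator $\HH_+\to L^2(\sph)$, the resolvent $R(z)=(-\Delta+V-z)^{-1}$ has a norm limit $R(k^2+i0):\HH_+\to\HH_-$, and
\begin{equation}\label{stat}
S(k^2)=I-\frac{i}{2k}\,\Gamma_k\bigl(V-VR(k^2+i0)V\bigr)\Gamma_k^*.
\end{equation}
See \cite[Section 6.6]{Y10} or \cite[Section 2]{Y04}; continuity of $V$ is not required. In the notation of \cite{Y04}, $\Gamma_k=\sqrt{4\pi k}\,\Gamma_0(k^2)$.

We also use two classical bounds, going back to Agmon \cite{A}. For completeness they are proved in the appendix.

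\begin{lemma}\label{agmon}
As $k\to\infty$, we have $\|\Gamma_k\|_{\HH_+\to L^2(\sph)}=O(1)$ and $\|R(k^2+i0)\|_{\HH_+\to\HH_-}=O(1/k)$.
\end{lemma}

Throughout, $k$ is taken large enough for these bounds to apply. Let $A_k$ be the compact self-adjoint operator with the same eigenvectors as $S(k^2)$ and with eigenvalues $k\theta_n(k^2)$. By \eqref{stat} and Lemma~\ref{agmon},
\[
k\bigl(S(k^2)-I\bigr)=-\tfrac i2\Gamma_kV\Gamma_k^*+O(1/k)
\]
in operator norm. In particular $\sup_n|\theta_n(k^2)|=O(1/k)$. Since $|e^{i\theta}-1-i\theta|\le\theta^2/2$, the left side equals $iA_k+O(1/k)$. Therefore
\begin{equation}\label{bornest}
\bigl\|A_k+\tfrac12\Gamma_kV\Gamma_k^*\bigr\|=O(1/k).
\end{equation}

\section{Compactly supported potentials}

\begin{proposition}\label{compact}
Let $W:\R^d\to\R$ be a bounded Borel function with compact support. Put $B_k=\Gamma_kW\Gamma_k^*$ and $Y(\w,\eta)=L_\w W(\eta)$. For every continuous $\psi:\R\to\R$ that vanishes near $0$,
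\[
\lim_{k\to\infty}N_k^{-1}\Tr\psi(B_k)=\iint\psi(Y).
\]
\end{proposition}

\begin{proof}
Write $e_\w(x)=e^{ik\w\cdot x}$, and define two operators on $\HH_+$ by
\[
M_{k,\w}f=W\,\overline{e_\w}\;\Gamma_k^*\Gamma_k(e_\w f),\qquad M_\w f=W\,L_\w f.
\]
By Lemma~\ref{agmon} and \eqref{L}, their norms are bounded uniformly in $k$ and $\w$. Below, $M_{k,\w}^jW$ and $M_\w^jW$ denote the results of applying their powers to the function $W\in\HH_+$.

\smallskip\noindent
\emph{Step 1: a trace identity.}
The operator $B_k$ has the continuous kernel
\[
b(\w',\w)=N_k\hat W(k\w'-k\w)=N_k^{1/2}\,\Gamma_k(e_\w W)(\w').
\]
So it is Hilbert--Schmidt, and for $\ell\ge2$ the trace of $B_k^\ell$ is the integral of its continuous kernel $b_\ell$ over the diagonal. By definition, $B_k\Gamma_k(e_\w f)=\Gamma_k(e_\w M_{k,\w}f)$. Hence
\[
b_\ell(\cdot,\w)=B_k^{\ell-1}b(\cdot,\w)=N_k^{1/2}\,\Gamma_k\bigl(e_\w M_{k,\w}^{\ell-1}W\bigr).
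\]
When we evaluate this at $\w$, the plane waves cancel. Thus
\begin{equation}\label{trace}
N_k^{-1}\Tr B_k^\ell=\int_\sph\int_{\R^d}\bigl(M_{k,\w}^{\ell-1}W\bigr)(x)\,dx\,d\w,\qquad\ell\ge2.
\end{equation}

\smallskip\noindent
\emph{Step 2: for each $\w$, $M_{k,\w}\to M_\w$ strongly as $k\to\infty$.}
Functions $f$ with $\hat f\in C_0^\infty$ are dense in the Schwartz class, and hence in $\HH_+$. By uniform boundedness it suffices to consider such $f$. The definition of $\Gamma_k$ gives
\[
M_{k,\w}f(x)=\frac{W(x)}{(2\pi)^{d-1}}\int_{|\xi+k\w|=k}e^{ix\cdot\xi}\hat f(\xi)\,dS(\xi),
\]
where $dS$ is surface area. This sphere has radius $k$ and touches $\w^\perp$ at the origin. Suppose $\hat f$ is supported in $|\xi|\le a$, and let $k>a$. Then the part of the sphere that contributes lies in the graph
\[
\xi=y-\bigl(k-\sqrt{k^2-|y|^2}\bigr)\w,\qquad y\in\w^\perp,\quad|y|\le a,
\]
on which $dS=(1-|y|^2/k^2)^{-1/2}dy$. As $k\to\infty$, we have $\xi\to y$ and $dS/dy\to1$ uniformly. So, uniformly in $x\in\supp W$ and therefore in $\HH_+$,
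\[
M_{k,\w}f(x)\longrightarrow\frac{W(x)}{(2\pi)^{d-1}}\int_{\w^\perp}e^{ix\cdot y}\hat f(y)\,dy=W(x)L_\w f(x).
\]
The equality is Fourier inversion on $\w^\perp$: by Fubini's theorem, $\hat f|_{\w^\perp}$ is the Fourier transform of $L_\w f|_{\w^\perp}$.

\smallskip\noindent
\emph{Step 3: passage to the limit.}
Powers of uniformly bounded, strongly convergent operators converge strongly. Since $L_\w W$ is constant on lines parallel to $\w$, we obtain
\[
M_{k,\w}^{\ell-1}W\longrightarrow M_\w^{\ell-1}W=W\,(L_\w W)^{\ell-1}\quad\text{in }\HH_+.
\]
These functions vanish outside $\supp W$ and have uniformly bounded norms. So the inner integral in \eqref{trace} is bounded uniformly in $k$ and $\w$, and it tends to
\[
\int_{\R^d}W\,(L_\w W)^{\ell-1}dx=\int_{\w^\perp}Y(\w,\eta)^\ell\,d\eta.
\]
By dominated convergence in $\w$,
\begin{equation}\label{moments}
N_k^{-1}\Tr B_k^\ell\longrightarrow\iint Y^\ell,\qquad\ell\ge2.
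\end{equation}

Choose $T$ with $|Y|\le T$ and $\|B_k\|\le T$ for all large $k$. Given $\e>0$, the Weierstrass theorem applied to $\psi(t)/t^2$ gives a polynomial $P$ with $|\psi(t)-t^2P(t)|\le\e t^2$ on $[-T,T]$. Applying \eqref{moments} to $t^2P(t)$ and to $t^2$, we get
\[
\limsup_{k\to\infty}\Bigl|N_k^{-1}\Tr\psi(B_k)-\iint\psi(Y)\Bigr|\le2\e\iint Y^2.
\]
The last integral is finite because $Y$ is bounded and vanishes for large $|\eta|$. Let $\e\to0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Choose $\delta>0$ such that $\psi=0$ on $[-3\delta,3\delta]$, and let $0<\e\le\delta$. The function
\[
\psi_\e(t)=\max_{|s|\le\e}\psi(t+s)
\]
is continuous and vanishes near $0$.

Take $W=-\frac12V\mathbf 1_{\{|x|\le r\}}$ in Proposition~\ref{compact}. By \eqref{decay}, $[W+\frac12V]\le Cr^{\sigma-\rho}$, which tends to $0$ as $r\to\infty$. By \eqref{L}, Lemma~\ref{agmon} and \eqref{bornest}, we can therefore fix $r$ so that
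\begin{equation}\label{close}
\sup|X-Y|\le\e,\qquad\text{and}\qquad\|A_k-B_k\|\le\e\quad\text{for all large }k.
\end{equation}

List the positive eigenvalues of each of $A_k$ and $B_k$ in nonincreasing order, and the negative ones in nondecreasing order, extending any finite list by zeros. By Weyl's inequality (the min--max principle), corresponding entries for $A_k$ and $B_k$ differ by at most $\|A_k-B_k\|\le\e$. Hence $\Tr\psi(A_k)\le\Tr\psi_\e(B_k)$, both sides being finite sums. Proposition~\ref{compact} and \eqref{close} now give
\[
\limsup_{k\to\infty}N_k^{-1}\Tr\psi(A_k)\le\iint\psi_\e(Y)\le\iint\psi_{2\e}(X).
\]
The functions $\psi_{2\e}(X)$ are uniformly bounded and vanish outside $\{|X|>\delta\}$. This set has finite measure, since by \eqref{close} it lies in $\{|\eta|\le r\}$. As $\e\to0$, dominated convergence yields
\[
\limsup_{k\to\infty}N_k^{-1}\Tr\psi(A_k)\le\iint\psi(X).
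\]
The same inequality for $-\psi$ is the matching lower bound. Since $\Tr\psi(A_k)=\sum_n\psi(k\theta_n(k^2))$, the theorem is proved. \qed

\appendix
\section{Proof of Lemma~\ref{agmon}}

We use a reduction to one dimension, as in \cite{A}. Let $R_0(z)=(-\Delta-z)^{-1}$, where $\im z>0$ and $|z|\ge1$. We first show that
\begin{equation}\label{free}
\|R_0(z)\|_{\HH_+\to\HH_-}\le C|z|^{-1/2}.
\end{equation}

Let $f$ be a Schwartz function, so that $u=R_0(z)f$ is one too. Write $x=(t,x')$, and let a tilde denote the Fourier transform in $x'$. With $\zeta^2=z-|\xi'|^2$ and $\im\zeta>0$,
\[
\tilde u(t,\xi')=\frac i{2\zeta}\int_\R e^{i\zeta|t-s|}\tilde f(s,\xi')\,ds.
\]
Differentiating and applying the Cauchy--Schwarz inequality, we get
\[
|\partial_t\tilde u(t,\xi')|^2\le\frac14\Bigl(\int_\R|\tilde f(s,\xi')|\,ds\Bigr)^2\le\frac c4\int_\R\jap s^\sigma|\tilde f(s,\xi')|^2\,ds.
\]
Multiply by $\jap t^{-\sigma}$ and integrate in $t$ and $\xi'$. Plancherel's theorem and $\jap t\le\jap x$ give $\|\partial_1u\|_-\le\frac c2\|f\|_+$. The same holds for every coordinate, so $\|\nabla u\|_-\le C\|f\|_+$.

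Now multiply $zu=-\Delta u-f$ by $\jap x^{-\sigma}\bar u$ and integrate by parts. Since $|\nabla\jap x^{-\sigma}|\le\sigma\jap x^{-\sigma}$,
\[
|z|\,\|u\|_-^2\le\|\nabla u\|_-^2+\bigl(\sigma\|\nabla u\|_-+\|f\|_-\bigr)\|u\|_-\le C\|f\|_+^2+\tfrac12\|u\|_-^2.
\]
As $|z|\ge1$, this proves \eqref{free}.

For Schwartz $f$, polar coordinates and the Poisson kernel give
\[
\im\bigl(R_0(k^2+i\e)f,f\bigr)=\frac1{2\pi}\int_0^\infty\frac{\e\,\|\Gamma_rf\|^2}{(r^2-k^2)^2+\e^2}\,dr\longrightarrow\frac{\|\Gamma_kf\|^2}{4k}\qquad(\e\downarrow0).
\]
By \eqref{free}, $\|\Gamma_kf\|^2\le4C\|f\|_+^2$ for $k\ge1$. This is the first bound of the lemma.

Finally, $R(z)=R_0(z)-R_0(z)VR(z)$. Take norms from $\HH_+$ to $\HH_-$; they are finite because $\im z>0$. For large $|z|$, \eqref{free} gives $\|R_0(z)\|\,[V]\le\frac12$, and so $\|R(z)\|\le2\|R_0(z)\|\le2C|z|^{-1/2}$. Letting $z\to k^2+i0$ gives the second bound. \qed

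\end{document}
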